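\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm d}
\newcommand{\sx}{\mathsf x}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
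\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A short proof of ergodicity for 2D Navier--Stokes equations\\ with a degenerate pure jump noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peng, Zhai and Zhang proved that the 2D Navier--Stokes equations on the torus have a unique invariant measure when a subordinated Brownian motion of infinite activity forces a few Fourier modes. We give a short, self-contained proof of their theorem. We split the Brownian motion into two independent parts, compute a control from the large part, and apply it to the small part. The Cameron--Martin theorem then replaces all anticipating stochastic calculus. The proof needs only a moment of order greater than one, instead of an exponential moment, so it also covers isotropic $\alpha$-stable noise with $1<\alpha<2$.
\end{abstract}

\section{Introduction and Main results}

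\subsection{Introduction}

A basic question in the mathematical study of turbulence is whether a fluid has only one statistically steady state when a random force stirs just a few of its modes. For the 2D Navier--Stokes equations on the torus, Hairer and Mattingly \cite{HM06} answered it for Gaussian white noise, building on \cite{EM01,MP06}. Kuksin, Nersesyan and Shirikyan \cite{KNS20} treated a class of bounded noises. Peng, Zhai and Zhang \cite{PZZ} settled the case of a subordinated Brownian motion of infinite activity, and their method has since been carried over to other fluid models \cite{HPWZ,WHZ}. We know of no other proof of their theorem. The purpose of this paper is to give a much shorter one.

The equation, written for the vorticity on $\T^2=\R^2/(2\pi\Z)^2$, is
\begin{equation}\label{NS}
\dif w_t=\big(\nu\Delta w_t-(\cK w_t\cdot\nabla)w_t\big)\dif t+Q\,\dif L_t,\qquad L_t=W_{S_t}.
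\end{equation}
Here $\nu>0$, and $\cK w$ is the divergence-free field $u$ of mean zero with $\partial_2u_1-\partial_1u_2=w$. The process $W$ is a finite-dimensional Brownian motion, $S$ is an independent pure jump subordinator, and $Q$ assigns a Fourier mode to each coordinate of $L$. The theorem says that \eqref{NS} has exactly one invariant measure, even if only the four modes $\sin\sx_1$, $\cos\sx_1$, $\sin(\sx_1+\sx_2)$, $\cos(\sx_1+\sx_2)$ are forced.

As in \cite{HM06,PZZ}, we try to cancel a small change of the initial condition by a change of the noise. The control that does this depends on the future of the noise. In \cite{PZZ} it is inserted into a Skorokhod integral, so one must estimate its Malliavin derivative and the moments of the linearised flow. This leads to a sequence of stopping times, a regularisation of the subordinator, exponential estimates, and a decomposition into high and low frequencies. Three observations remove these steps.

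\begin{itemize}
\item \emph{The control can be made independent of the noise that it shifts.} Write $W=\sqrt{1-\eps^2}\,U+\eps Z$ with independent Brownian motions $U$ and $Z$. We compute the control as if the driving path were $U$. By continuity it still works for $W$ when $\eps$ is small. We then add it to $Z$, for which it is a deterministic shift. This multiplies its size by the constant $1/\eps$, which is harmless. The control is never differentiated.

\item \emph{Only the logarithm of the growth rate has to be integrable.} The distance between the two solutions is bounded by a product of factors that depend on one of them only. The mean enstrophy balance and one law of large numbers show that this product decays.

\item \emph{Enstrophy balls are compact in the energy norm.} If distances are measured in that norm, uniformity in the initial condition follows from Dini's theorem. No estimate on the Malliavin matrix is needed beyond its injectivity.
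\end{itemize}

Much of the framework comes from earlier work. Uniqueness by an absolutely continuous asymptotic coupling is the method of \cite{Hai02,HMS11,GMR17}. The regularised control \eqref{R} is that of \cite{HM06}; it is used for a coupling under a mere dense range assumption in \cite{KNS20}. The use of dense jumps in Section \ref{sec:dense} is the idea of \cite[Section 3]{PZZ}, which we prove again in a shorter form, and Section \ref{sec:irr} follows \cite{EM01}.

The closest couplings are those built recently for Gaussian noise and other processes. Lian, Liu and Lu \cite{LLL26} derive a negative mean logarithmic growth from compactness of the derivative in the initial state and dense range of the derivative in the noise; see also \cite{LLS26}. Punshon-Smith and Rosati \cite{PSR26} overcome a lack of moments by controlling only in a compact region. Section \ref{sec:coupling} uses both ideas. The shifts in \cite{LLL26,PSR26} are anticipating, and \cite{LLL26} treats them by Ramer's theorem, which again requires their Malliavin derivatives. Our contribution is the splitting that makes this unnecessary. The decomposition of $W$ is the classical one behind Mehler's formula, and keeping a little independent randomness in reserve is known in percolation as sprinkling, but we have not seen either used for this purpose.

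\subsection{Main results}

Let $H$ be the space of real functions in $L^2(\T^2)$ with mean zero, and let $\Z^2_*=\Z^2\setminus\{0\}$. For $k\in\Z^2_*$ put $e_k(\sx)=\sin(k\cdot\sx)$ if $k_2>0$ or if $k_2=0<k_1$, and $e_k(\sx)=\cos(k\cdot\sx)$ otherwise. Given a finite set $\cZ_0\subset\Z_*^2$ with $d$ elements and non-zero real numbers $b_k$, define
\[
Q:\R^d\to H,\qquad Qa=\sum_{k\in\cZ_0}b_ka_ke_k .
\]
Let $W$ be a standard Brownian motion in $\R^d$, and let $S$ be an independent subordinator with no drift and with L\'evy measure $\nu_S$. Then $L=W\circ S$ is a pure jump L\'evy process with L\'evy measure
\begin{equation}\label{nuL}
\nu_L(\Gamma)=\int_0^\infty\PP(W_s\in\Gamma)\,\nu_S(\dif s).
\end{equation}
We write $P_t$ for the Markov semigroup of \eqref{NS} on $H$. The following two conditions are assumed throughout.

\begin{condition}\label{C1}
The set $\cZ_0$ is symmetric, generates the group $\Z^2$, and contains two non-parallel vectors of different lengths.
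\end{condition}

\begin{condition}\label{C2}
We have $\nu_S((0,\infty))=\infty$, and $\int_1^\infty s^{q/2}\nu_S(\dif s)<\infty$ for some $q\in(1,2]$.
\end{condition}

\begin{remark}
Condition \ref{C1} is the same as in \cite{PZZ}. In place of the integral bound in Condition \ref{C2}, that paper assumes $\int_0^\infty(e^{cs}-1)\nu_S(\dif s)<\infty$ for some $c>0$, which implies ours with $q=2$. So Theorem \ref{main} contains the main theorem of \cite{PZZ}. Our bound is equivalent to $\E S_1^{q/2}<\infty$ \cite[Theorem 25.3]{Sato}. Condition \ref{C2} also holds for $\nu_S(\dif s)=s^{-1-\alpha/2}\dif s$ with $1<\alpha<2$, in which case $L$ is isotropic $\alpha$-stable.
\end{remark}

We shall work with the velocity. Let $V^s$ be the Sobolev space of divergence-free fields of mean zero, with norm $\|u\|_s=\|(-\Delta)^{s/2}u\|_{L^2}$, and write $|u|=\|u\|_0$. We identify $H$ with $V^1$ through the isometry $\cK$, and we let
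\[
V=\text{the set $V^1$ equipped with the weaker distance }|x-y|.
\]
The spaces $V$ and $V^1$ have the same Borel sets, namely those generated by the Fourier coefficients. The invariant measures are therefore the same. The balls $\{\|x\|_1\le\rho\}$ are compact in $V$.

Let $\mathbf P_x$ be the law on $V^{\mathbb N}$ of the solution started at $x$ and observed at the times $0,1,2,\dots$. The theorem follows from two propositions.

\begin{proposition}[Asymptotic coupling]\label{coupling}
For each $x\in V$ there is a probability space carrying a sequence $(x_n)$ with law $\mathbf P_x$ and, for every $y\in V$, a sequence $(y_n)$ whose law is equivalent to $\mathbf P_y$, such that
\[
\PP\Big(\lim_{n\to\infty}|y_n-x_n|=0\Big)\longrightarrow1\qquad\text{as }|y-x|\to0 .
\]
\end{proposition}

\begin{proposition}[Weak irreducibility]\label{irr}
Every $P_1$-invariant probability measure gives positive mass to every neighbourhood of $0$ in $V$.
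\end{proposition}

\begin{theorem}\label{main}
Under Conditions \ref{C1} and \ref{C2}, there is exactly one probability measure $\mu^*$ on $H$ such that $P_t^*\mu^*=\mu^*$ for all $t\ge0$.
\end{theorem}

\begin{proof}
The kernel $P_1$ is Feller on $V$ by Lemma \ref{lip}, and the measures $P_n(0,\cdot)$ are tight in $V$ by Lemma \ref{mom}. The Krylov--Bogoliubov argument gives a $P_1$-invariant probability measure $\mu^*$.

Let $\mu$ be any ergodic invariant measure of $P_1$, and let $f$ be bounded and Lipschitz on $V$. Denote by $\Gamma$ the set of sequences $(z_n)$ with $n^{-1}\sum_{k<n}f(z_k)\to\int f\,\dif\mu$. By Birkhoff's theorem, $\mathbf P_y(\Gamma)=1$ for $\mu$-almost every $y$. By Proposition \ref{irr}, there are such points $y$ arbitrarily close to $0$. Apply Proposition \ref{coupling} to them with $x=0$. Almost surely $(y_n)\in\Gamma$, and then $(x_n)\in\Gamma$ whenever $|y_n-x_n|\to0$. Letting $y\to0$ gives $\mathbf P_0(\Gamma)=1$.

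Thus $\int f\,\dif\mu$ is determined by $\mathbf P_0$ and $f$, so $P_1$ has at most one ergodic measure. Every invariant measure is a mixture of ergodic ones, so $\mu^*$ is the only $P_1$-invariant probability measure. Finally, $P_t^*\mu^*$ is also $P_1$-invariant, and hence equals $\mu^*$.
\end{proof}

Section \ref{sec:prelim} collects the estimates on the equation, and Section \ref{sec:dense} shows that the Malliavin matrix is injective. Propositions \ref{coupling} and \ref{irr} are proved in Sections \ref{sec:coupling} and \ref{sec:irr}. The Appendix contains an elementary fact about the lattice. Only textbook results are used without proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Fix $p\in(1,q)$ and put $r=q/p\in(1,2)$. Constants $C$ may depend on $\nu,Q,\nu_S,p,q$. The bracket $\langle\cdot,\cdot\rangle$ is the scalar product of $V^0$, or the duality of $V^{-1}$ and $V^1$. With $\Pi$ the Leray projection, set
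\[
G=\cK Q,\qquad N(u,v)=-\Pi\big((u\cdot\nabla)v\big),\qquad \tilde N(u,v)=N(u,v)+N(v,u).
\]
We use $|u|\le\|u\|_1\le\|u\|_2$ and the standard relations
\begin{gather}
\langle N(u,v),v\rangle=0,\qquad\langle N(u,u),\Delta u\rangle=0,\qquad\|N(u,v)\|_{-1}\le\|u\|_{L^4}\|v\|_{L^4},\label{N}\\
\|v\|_{L^{2m}}^2\le C_m|v|^{2/m}\|v\|_1^{2-2/m},\qquad1\le m<\infty.\label{GN}
\end{gather}
Let $\cD$ be the Banach space of c\`adl\`ag paths $\zeta:[0,1]\to\R^d$ with $\zeta_0=0$, under the norm $\|\cdot\|_\infty$. Let
\[
\cY=L^2(0,1;V^1)\cap H^1(0,1;V^{-1}).
\]
This space embeds continuously in $C([0,1];V^0)$, and hence in $L^4(0,1;L^4)$ by \eqref{GN}. It embeds compactly in $L^2(0,1;V^0)$ by the Aubin--Lions lemma.

The velocity driven by a path $\zeta\in\cD$ is $u=v+G\zeta$, where
\begin{equation}\label{v}
\partial_tv=\nu\Delta(v+G\zeta)+N(v+G\zeta,v+G\zeta),\qquad v_0=x.
\end{equation}
Since $G\zeta$ is smooth in space and bounded in time, the classical Galerkin theory applies (see \cite[Chapter III]{Temam} and \cite[Chapter 2]{KS12}). For $x\in V^0$, problem \eqref{v} has a unique solution $v\in\cY$. For $x\in V^1$, this solution lies in $C([0,1];V^1)\cap L^2(0,1;V^2)\cap H^1(0,1;V^0)$. We put
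\[
F(x,\zeta)=u_1 .
\]
Thus $\mathbf P_x$ is the law of the chain $x_0=x$, $x_{n+1}=F(x_n,L^n)$, where the $L^n$ are independent copies of $L|_{[0,1]}$. From now on $S$ and $L$ are restricted to $[0,1]$.

As a limit of Galerkin approximations, $F$ is measurable for the $\sigma$-field on $\cD$ generated by the coordinates. Its derivatives are limits of difference quotients, and the suprema below can be taken over countable dense sets. This gives the measurability of all the objects that we construct.

\subsection{A priori estimates on the solutions}

\begin{lemma}\label{lip}
There is a constant $C_0$ with the following property. For $x\in V$ and $\zeta\in\cD$, let $u$ be the corresponding solution and put $\Lambda(x,\zeta)=C_0\int_0^1(1+\|u_t\|_2^p)\,\dif t$. Then for all $\xi\in V^0$ and all $\theta\in\cD$ with $\|\theta\|_\infty\le1$,
\[
|F(x+\xi,\zeta+\theta)-F(x,\zeta)|\le e^{\Lambda(x,\zeta)}\big(|\xi|+\|\theta\|_\infty\big).
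\]
\end{lemma}

\begin{proof}
Let $u'$ be the solution with data $(x+\xi,\zeta+\theta)$. Put $\psi=G\theta$, $a=\|\theta\|_\infty$ and $z=u'-u-\psi\in\cY$. Then $z_0=\xi$, and by \eqref{N},
\[
\tfrac12\partial_t|z|^2+\nu\|z\|_1^2=\langle N(z,u),z\rangle+\langle\nu\Delta\psi+N(u',\psi)+N(\psi,u),z\rangle .
\]
Since $\|\psi\|_{C^2}\le Ca$ and $a\le1$, the last term is at most
\[
Ca(1+\|u\|_1+|z|)|z|\le C(1+\|u\|_1)(|z|^2+a^2).
\]
The H\"older, Sobolev and Young inequalities, together with \eqref{GN}, give
\[
\langle N(z,u),z\rangle\le\|\nabla u\|_{L^{p/(p-1)}}\|z\|_{L^{2p}}^2\le C\|u\|_2|z|^{2/p}\|z\|_1^{2-2/p}\le\nu\|z\|_1^2+C\|u\|_2^p|z|^2 .
\]
Hence $\partial_t(|z|^2+a^2)\le C(1+\|u\|_2^p)(|z|^2+a^2)$. The claim follows from Gronwall's lemma and $|u_1'-u_1|\le|z_1|+Ca$.
\end{proof}

\begin{lemma}\label{mom}
For $m\in\{p,q\}$ and $x\in V$,
\[
\E\|F(x,L)\|_1^m\le e^{-\nu/2}\|x\|_1^m+C,\qquad\E\,\Lambda(x,L)^{m/p}\le C(1+\|x\|_1^m).
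\]
In particular, a chain $(x_n)$ with law $\mathbf P_x$ satisfies $\sup_n\E\|x_n\|_1^q<\infty$.
\end{lemma}

\begin{proof}
Fix the path of $S$, and write $\E^W$ for the expectation over $W$. Then $GL$ is a square integrable martingale in a finite-dimensional subspace of $V^1$, and its quadratic variation in $V^1$ satisfies $\E^W[GL]_1=CS_1$. It\^o's formula for $e^{\nu t}\|u_t\|_1^2$ and the second identity in \eqref{N} give, for $t\le1$,
\[
e^{\nu t}\|u_t\|_1^2+\nu\int_0^t\|u_s\|_2^2\,\dif s\le\|x\|_1^2+e^\nu[GL]_1+M_t ,
\]
where $M$ is a local martingale with $M_0=0$. By localisation and Fatou's lemma,
\[
\E^W\Big[e^\nu\|u_1\|_1^2+\nu\int_0^1\|u_s\|_2^2\,\dif s\Big]\le\|x\|_1^2+CS_1 .
\]
The function $s\mapsto s^{m/2}$ is concave and subadditive, and $\E S_1^{m/2}<\infty$. Applying Jensen's inequality to $\E^W$ and then averaging over $S$, we get
\[
\E\|u_1\|_1^m\le e^{-\nu m/2}\|x\|_1^m+C,\qquad\E\Big(\int_0^1\|u_s\|_2^2\,\dif s\Big)^{m/2}\le C(1+\|x\|_1^m).
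\]
It remains to note that $\int_0^1\|u_s\|_2^p\,\dif s\le(\int_0^1\|u_s\|_2^2\,\dif s)^{p/2}$.
\end{proof}

\subsection{The linearised equation}

Fix $x\in V$ and $\zeta\in\cD$, and put $\cL_tz=\nu\Delta z+\tilde N(u_t,z)$. The solution $u$ is bounded in $V^1\subset L^4$. By \eqref{N} and \eqref{GN}, the operators $\cL_t:V^1\to V^{-1}$ are therefore uniformly bounded, and
\[
\langle\cL_tz,z\rangle\le-\tfrac\nu2\|z\|_1^2+C_u|z|^2 .
\]
Under these two conditions, Lions' theorem \cite[Chapter 3]{LM} states that
\begin{equation}\label{Lions}
z\longmapsto(\partial_tz-\cL_tz,\ z_0)\quad\text{is an isomorphism from $\cY$ onto }L^2(0,1;V^{-1})\times V^0 .
\end{equation}
Let $J_{s,t}:V^0\to V^0$, $0\le s\le t\le1$, be the solution operators of $\partial_tz=\cL_tz$. Their norms are at most $e^{C_u}$. The same theorem gives, for $\phi\in V^0$, a solution $\varrho\in\cY$ of the backward problem
\begin{equation}\label{adj}
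\partial_t\varrho_t=-\cL_t^*\varrho_t,\qquad\varrho_1=\phi .
\end{equation}
Since $\langle\varrho_t,J_{s,t}\xi\rangle$ is constant in $t$, we have $\varrho_s=J_{s,1}^*\phi$.

\begin{lemma}\label{diff}
The map $F$, with values in $V^0$, is of class $C^1$ on an open subset of $V^0\times\cD$ that contains $V\times\cD$. At each point of $V\times\cD$, the operator $D_xF=J_{0,1}$ is compact, and
\begin{equation}\label{kick}
D_\zeta F\,(a\mathbf 1_{[t,1]})=J_{t,1}Ga,\qquad a\in\R^d,\quad0<t<1 .
\end{equation}
\end{lemma}

\begin{proof}
Problem \eqref{v} has the form $\Psi(v,x,\zeta)=0$, where $\Psi$ maps $\cY\times V^0\times\cD$ to $L^2(0,1;V^{-1})\times V^0$. The map $\Psi$ is a polynomial of degree two, and it is continuous by \eqref{N} and the embedding $\cY\subset L^4(0,1;L^4)$. At a solution with $x\in V$, its derivative in $v$ is the isomorphism \eqref{Lions}. The implicit function theorem shows that $F$ is $C^1$ near $(x,\zeta)$, with
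\[
DF\,(\xi,\theta)=z_1+G\theta_1,\qquad\text{where }\ \partial_tz=\cL_t(z+G\theta),\quad z_0=\xi .
\]
This gives $D_xF=J_{0,1}$ and \eqref{kick}. Since $J_{0,1}=J_{t,1}J_{0,t}$, we have $|J_{0,1}\xi|\le e^{C_u}\|J_{0,\cdot}\,\xi\|_{L^2(0,1;V^0)}$. The map $\xi\mapsto J_{0,\cdot}\,\xi$ is bounded into $\cY$, and hence compact into $L^2(0,1;V^0)$. So $J_{0,1}$ is compact.
\end{proof}

\section{The injectivity of the Malliavin matrix}\label{sec:dense}

Let $\HH$ be the Cameron--Martin space of absolutely continuous paths $h:[0,\infty)\to\R^d$ with $h_0=0$ and $\|h\|_\HH^2=\int_0^\infty|\dot h_s|^2\dif s<\infty$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{hS}
\|h\circ S\|_\infty\le\sqrt{S_1}\,\|h\|_\HH .
\end{equation}
Let $U$ be a standard Brownian motion in $\R^d$ independent of $S$. For $x\in V$, define the bounded operators $J:V^0\to V^0$, $\cA:\HH\to V^0$ and $\cM:V^0\to V^0$ by
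\begin{equation}\label{JAM}
J=D_xF(x,U\circ S),\qquad\cA h=D_\zeta F(x,U\circ S)(h\circ S),\qquad\cM=\cA\cA^* .
\end{equation}
By Lemma \ref{diff}, they depend continuously on $x\in V$ in operator norm.

\begin{proposition}\label{dense}
Almost surely, $\cM$ is injective for every $x\in V$.
\end{proposition}

\begin{proof}
In this proof write $L=U\circ S$. Let $\Gamma$ be the cone over a non-empty open subset of the unit sphere $\mathbb S^{d-1}$. Then $\PP(W_s\in\Gamma)$ is positive and independent of $s$, so $\nu_L(\Gamma)=\infty$ by \eqref{nuL} and Condition \ref{C2}. In any given time interval, $L$ therefore has a jump in $\Gamma$ almost surely. Taking countably many cones and intervals, we see that almost surely
\begin{equation}\label{jumps}
\Big\{\Big(t,\frac{L_t-L_{t-}}{|L_t-L_{t-}|}\Big):\ 0<t<1,\ L_t\ne L_{t-}\Big\}\quad\text{is dense in }[0,1]\times\mathbb S^{d-1}.
\end{equation}
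Fix paths for which \eqref{jumps} holds. The rest of the proof is deterministic.

Let $x\in V$ and $\cM\phi=0$. Then $\cA^*\phi=0$, so $\phi$ is orthogonal to the range of $\cA$. Let $\varrho\in C([0,1];V^0)$ solve \eqref{adj}. Extend $G$, $\tilde N$ and $\langle\cdot,\cdot\rangle$ complex linearly in each argument, and put
\[
\varphi_k=\cK e^{ik\cdot\sx}=\frac{ik^\perp}{|k|^2}e^{ik\cdot\sx},\qquad\cZ=\{k\in\Z_*^2:\ \langle\varrho_t,\varphi_k\rangle=0\text{ for all }t\in[0,1]\},
\]
where $k^\perp=(-k_2,k_1)$. We show that $\cZ=\Z_*^2$, which gives $\phi=\varrho_1=0$.

Let $t\in(0,1)$ be a jump time of $L$, so that $S_{t-}<S_t$. Given $a\in\R^d$, choose $h\in\HH$ equal to $0$ on $[0,S_{t-}]$ and to $a$ on $[S_t,\infty)$. Then $h\circ S=a\mathbf 1_{[t,1]}$, and \eqref{kick} gives
\[
0=\langle\phi,\cA h\rangle=\langle\varrho_t,Ga\rangle .
\]
By \eqref{jumps} and continuity, $\langle\varrho_t,Ga\rangle=0$ for all $t$. Since $\cZ_0$ is symmetric, $G(\mathbb C^d)$ is the span of the $\varphi_j$ with $j\in\cZ_0$. Hence $\cZ_0\subset\cZ$.

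Now let $k\in\cZ$. Differentiating $\langle\varrho_t,\varphi_k\rangle=0$ and using $\Delta\varphi_k=-|k|^2\varphi_k$, we obtain
\[
\langle\varrho_t,\tilde N(u_t,\varphi_k)\rangle=0\qquad\text{for almost every }t.
\]
The left side is c\`adl\`ag, because $u-GL$ is continuous in $V^1$. It therefore vanishes on $[0,1)$, and so do its jumps $\langle\varrho_t,\tilde N(G(L_t-L_{t-}),\varphi_k)\rangle$. By \eqref{jumps} and continuity, $\langle\varrho_t,\tilde N(Ga,\varphi_k)\rangle=0$ for all $t$ and $a$. Thus $\langle\varrho_t,\tilde N(\varphi_j,\varphi_k)\rangle=0$ for all $t$ and all $j\in\cZ_0$.

The vorticity of $\tilde N(\varphi_j,\varphi_k)$ is $-\varphi_j\cdot\nabla e^{ik\cdot\sx}-\varphi_k\cdot\nabla e^{ij\cdot\sx}$. Hence, for $j+k\neq0$,
\[
\tilde N(\varphi_j,\varphi_k)=(j^\perp\cdot k)\big(|j|^{-2}-|k|^{-2}\big)\varphi_{j+k}.
\]
We have shown that
\begin{equation}\label{rule}
k\in\cZ,\quad j\in\cZ_0,\quad j^\perp\cdot k\ne0,\quad|j|\ne|k|\qquad\Longrightarrow\qquad k+j\in\cZ .
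\end{equation}
Lemma \ref{lattice} now gives $\cZ=\Z_*^2$.
\end{proof}

\section{Proof of Proposition \ref{coupling}}\label{sec:coupling}

Let $\omega=(S,U,Z)$, where $Z$ is a further standard Brownian motion in $\R^d$, independent of $(S,U)$. For $0<\eps\le1$ put
\[
W^\eps=\sqrt{1-\eps^2}\,U+\eps Z .
\]
Then $W^\eps\circ S$ has the law of $L$. We first construct a control for one time step that does not depend on $Z$. We then iterate it, and finally compare the law of the controlled chain with $\mathbf P_y$.

\subsection{The choice of the control}

The operators \eqref{JAM} are functions of $(x,S,U)$. For an integer $\lambda\ge1$ define
\begin{equation}\label{R}
R_\lambda=-\cA^*(\cM+\beta)^{-1}J,\qquad\text{where }\ \beta=\lambda^{-2}(1+S_1)(1+\|J\|^2).
\end{equation}
Since $\|\cA^*(\cM+\beta)^{-1}\|\le\beta^{-1/2}$, this choice of $\beta$ and \eqref{hS} give
\begin{equation}\label{Rbound}
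\|R_\lambda\xi\|_\HH\le\lambda|\xi|,\qquad\|(R_\lambda\xi)\circ S\|_\infty\le\lambda|\xi| .
\end{equation}
For $0<\eps\le1/\lambda$, consider the growth factors of a controlled perturbation, first for the linearised equation driven by $U$, and then for the full equation driven by $W^\eps$:
\begin{align*}
\gamma_\lambda(x)&=\|J+\cA R_\lambda\|=\|\beta(\cM+\beta)^{-1}J\|,\\
\gamma_{\lambda,\eps}(x)&=\sup_{0<|\xi|\le\eps}\frac{\big|F\big(x+\xi,(W^\eps+R_\lambda\xi)\circ S\big)-F(x,W^\eps\circ S)\big|}{|\xi|}.
\end{align*}
By Lemma \ref{lip} and \eqref{Rbound},
\begin{equation}\label{gbound}
\gamma_\lambda(x)\le\|J\|\le e^{\Lambda(x,U\circ S)},\qquad\gamma_{\lambda,\eps}(x)\le(1+\lambda)e^{\Lambda(x,W^\eps\circ S)} .
\end{equation}

\begin{lemma}\label{onestep}
Let $\cC=\{x\in V:\|x\|_1\le\rho\}$ for some $\rho>0$, and let $\delta>0$. There are $\lambda\geq1$ and $\eps\in(0,1/\lambda]$ such that
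\[
\E\log\big(\delta+\gamma_{\lambda,\eps}(x)\big)\le\log\delta+1\qquad\text{for all }x\in\cC .
\]
\end{lemma}

\begin{proof}
We use the following fact twice. Suppose that random variables $Y_n(x)$ are bounded in $L^r$ uniformly in $n$ and $x\in\cC$, and that almost surely they tend to $0$ uniformly on $\cC$. Then $\sup_{x\in\cC}\E|Y_n(x)|\to0$. Indeed, for any sequence of points $x_n\in\cC$, the variables $Y_n(x_n)$ are uniformly integrable and tend to $0$ almost surely.

\emph{Step 1: choice of $\lambda$.} Fix paths $(S,U)$ as in Proposition \ref{dense}. As $\lambda\uparrow\infty$ we have $\beta\downarrow0$. Since $\cM$ is non-negative and injective, the spectral theorem gives $|\beta(\cM+\beta)^{-1}\phi|\downarrow0$ for every $\phi\in V^0$. Since $J$ is compact, it follows that $\gamma_\lambda(x)\downarrow0$ for every $x$. Each $\gamma_\lambda$ is continuous on the compact set $\cC$, so the convergence is uniform on $\cC$ by Dini's theorem.

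The variables $\log(\delta+\gamma_\lambda(x))-\log\delta$ are bounded in $L^r$ uniformly in $\lambda$ and $x\in\cC$, by \eqref{gbound} and Lemma \ref{mom} with $m=q$. We can therefore fix $\lambda$ such that
\[
\E\log(\delta+\gamma_\lambda(x))\le\log\delta+\tfrac12\qquad\text{for all }x\in\cC .
\]

\emph{Step 2: choice of $\eps$.} Fix $\omega$. For $x\in\cC$ and $|\xi|\le\eps$, the segment in $V^0\times\cD$ joining $(x,W^\eps\circ S)$ to $(x+\xi,(W^\eps+R_\lambda\xi)\circ S)$ lies within distance
\[
(1+\lambda)\eps+\|(W^\eps-U)\circ S\|_\infty
\]
of $(x,U\circ S)$. This distance tends to $0$ with $\eps$. By Lemma \ref{diff}, $DF$ is continuous on a neighbourhood of the compact set $\cC\times\{U\circ S\}$. Integrating $DF$ along the segment gives
\[
\big|F\big(x+\xi,(W^\eps+R_\lambda\xi)\circ S\big)-F(x,W^\eps\circ S)-(J+\cA R_\lambda)\xi\big|\le o(1)\,|\xi|
\]
as $\eps\to0$, uniformly in $x\in\cC$ and $|\xi|\le\eps$. Hence $\gamma_{\lambda,\eps}\to\gamma_\lambda$ uniformly on $\cC$.

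The variables $\log(\delta+\gamma_{\lambda,\eps}(x))-\log(\delta+\gamma_\lambda(x))$ thus tend to $0$ uniformly on $\cC$. They are bounded in $L^r$ uniformly in $\eps$ and $x\in\cC$, by \eqref{gbound} and Lemma \ref{mom}, because $\lambda$ is fixed and $W^\eps\circ S$ has the law of $L$. For small $\eps$, their expectations are therefore at most $\frac12$ for all $x\in\cC$.
\end{proof}

We now fix the parameters. By Lemma \ref{mom} with $m=p$, if $\kappa>0$ is large enough, there is $C_1>0$ such that
\begin{equation}\label{lyap}
\E\big[\Lambda(x,L)+\kappa\|F(x,L)\|_1^p\big]\le(\kappa-1)\|x\|_1^p+C_1,\qquad x\in V .
\end{equation}
Take $\cC=\{\|x\|_1^p\le C_1+2\}$ and $\delta=e^{-C_1-3}$, and let $\lambda$ and $\eps$ be given by Lemma \ref{onestep}. Define
\[
\big(R(x,S,U),\ g(x,\omega)\big)=
\begin{cases}
\big(R_\lambda,\ \log(\delta+\gamma_{\lambda,\eps}(x))\big),&x\in\cC,\\[2pt]
\big(0,\ \Lambda(x,W^\eps\circ S)\big),&x\notin\cC .
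\end{cases}
\]
Then $\|R\|\le\lambda$, and there is a constant $C_2$ such that for all $x\in V$ and $|\xi|\le\eps$,
\begin{gather}
\big|F\big(x+\xi,(W^\eps+R\xi)\circ S\big)-F(x,W^\eps\circ S)\big|\le e^{g(x,\omega)}|\xi|,\label{P1}\\
\E\big[g(x,\omega)+\kappa\|F(x,W^\eps\circ S)\|_1^p\big]\le\kappa\|x\|_1^p-2,\label{P2}\\
\E|g(x,\omega)|^r\le C_2(1+\|x\|_1^q).\label{P3}
\end{gather}
Indeed, \eqref{P1} follows from the definition of $\gamma_{\lambda,\eps}$ on $\cC$, and from Lemma \ref{lip} outside $\cC$. Inequality \eqref{P2} follows from \eqref{lyap}: on $\cC$ we use $\Lambda\ge0$ and $\E g\le-C_1-2$, and outside $\cC$ we use $\|x\|_1^p>C_1+2$. Finally, \eqref{P3} follows from $g\ge\log\delta$, \eqref{gbound} and Lemma \ref{mom}.

\subsection{The distance between the two chains}

Let $\omega^n=(S^n,U^n,Z^n)$, $n\ge0$, be independent copies of $\omega$, and write $W^{(n)}=\sqrt{1-\eps^2}\,U^n+\eps Z^n$. Starting from $x_0=x$ and $y_0=y$ in $V$, define
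\begin{equation}\label{chains}
\begin{gathered}
x_{n+1}=F\big(x_n,W^{(n)}\circ S^n\big),\qquad y_{n+1}=F\big(y_n,(W^{(n)}+h_n)\circ S^n\big),\\
h_n=\mathbf 1_{\{|y_n-x_n|\le\eps e^{-n}\}}\,R(x_n,S^n,U^n)(y_n-x_n).
\end{gathered}
\end{equation}
The sequence $(x_n)$ has law $\mathbf P_x$ and does not depend on $y$. Put
\[
g_n=g(x_n,\omega^n),\qquad\chi_n=g_n+\kappa\|x_{n+1}\|_1^p-\kappa\|x_n\|_1^p .
\]
By \eqref{P2}, $\E[\chi_n\mid\omega^0,\dots,\omega^{n-1}]\le-2$. By \eqref{P3} and Lemma \ref{mom}, $\sup_n\E|\chi_n|^r<\infty$.

The strong law for martingales says that the averages of a martingale difference sequence bounded in $L^r$, $r>1$, tend to $0$ almost surely \cite[Theorem 2.18]{HH}. Applied to $\chi_n$ minus its conditional mean, it gives $\limsup_n n^{-1}\sum_{k<n}\chi_k\le-2$. Since $\sum_{k<n}g_k\le\sum_{k<n}\chi_k+\kappa\|x\|_1^p$, we conclude that
\[
\Theta:=\sup_{n\ge0}\,\exp\Big(n+\sum_{k<n}g_k\Big)<\infty\qquad\text{almost surely}.
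\]
On the event $\{\Theta|y-x|\le\eps\}$ we have, for every $n$,
\begin{equation}\label{decay}
|y_n-x_n|\le|y-x|\exp\Big(\sum_{k<n}g_k\Big)\le\eps e^{-n}.
\end{equation}
The second inequality follows from the definition of $\Theta$. The first follows by induction: if \eqref{decay} holds for $n$, then the indicator in \eqref{chains} equals $1$, and \eqref{P1} applies with $\xi=y_n-x_n$. Since $\Theta$ does not depend on $y$,
\[
\PP\big(|y_n-x_n|\to0\big)\ge\PP\big(\Theta|y-x|\le\eps\big)\longrightarrow1\qquad\text{as }|y-x|\to0 .
\]

\subsection{The law of the controlled chain}

It remains to show that the law of $(y_n)$ is equivalent to $\mathbf P_y$. We use the Cameron--Martin theorem: for a deterministic $a\in\HH$ and a bounded measurable function $\Phi$,
\begin{equation}\label{CM}
\E\Big[\Phi(Z+a)\exp\Big(-\int_0^\infty\dot a\cdot\dif Z-\tfrac12\|a\|_\HH^2\Big)\Big]=\E\,\Phi(Z).
\end{equation}
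Put $a_n=h_n/\eps$. Then
\begin{equation}\label{shift}
W^{(n)}+h_n=\sqrt{1-\eps^2}\,U^n+\eps(Z^n+a_n),\qquad\|a_n\|_\HH\le\lambda e^{-n}.
\end{equation}
Let $\cG_n$ be the $\sigma$-field generated by all the pairs $(S^k,U^k)$, $k\ge0$, and by $Z^0,\dots,Z^{n-1}$. The splitting was made so that \emph{$a_n$ is $\cG_n$-measurable, while $Z^n$ is independent of $\cG_n$}.

Given $\cG_n$, the Wiener integral $I_n=\int_0^\infty\dot a_n\cdot\dif Z^n$ is therefore centred Gaussian with variance $\|a_n\|_\HH^2$. Hence
\[
\cE_n=\exp\Big(-\sum_{k<n}\big(I_k+\tfrac12\|a_k\|_\HH^2\big)\Big)
\]
is a $(\cG_n)$-martingale with $\cE_0=1$ and $\E\,\cE_n^2\le\exp(\lambda^2\sum_{k\ge0}e^{-2k})$. It converges almost surely and in $L^2$. Its limit $\cE_\infty$ is almost surely positive, because $\sum_k\E|I_k|<\infty$. So $\tilde\PP=\cE_\infty\PP$ is a probability measure equivalent to $\PP$, and the two agree on $\cG_0$.

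By \eqref{CM}, applied conditionally on $\cG_n$, the path $Z^n+a_n$ is under $\tilde\PP$ a Brownian motion independent of $\cG_n$. It is also $\cG_{n+1}$-measurable. Thus, under $\tilde\PP$, the triples $(S^n,U^n,Z^n+a_n)$ are independent copies of $\omega$. By \eqref{chains} and \eqref{shift}, $(y_n)$ has law $\mathbf P_y$ under $\tilde\PP$. This proves Proposition \ref{coupling}. \qed

\section{Proof of weak irreducibility}\label{sec:irr}

For every $\delta>0$, if $T$ is large enough,
\[
\PP(\|L\|_\infty<\delta)\ge\PP(S_1\le T)\,\PP\Big(\sup_{s\le T}|W_s|<\delta\Big)>0 .
\]
Let $\mu$ be $P_1$-invariant. Its support in the separable metric space $V$ is closed and non-empty. Let $x$ belong to the support, and let $O$ be an open neighbourhood of $F(x,0)$. By Lemma \ref{lip}, there is $\delta>0$ such that $F(y,\zeta)\in O$ whenever $y\in V$, $|y-x|<\delta$ and $\|\zeta\|_\infty<\delta$. By invariance,
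\[
\mu(O)\ge\mu\{y:|y-x|<\delta\}\;\PP(\|L\|_\infty<\delta)>0 .
\]
So $F(\cdot,0)$ maps the support into itself. The energy identity gives $|F(x,0)|\le e^{-\nu}|x|$, so the iterates of $x$ under this map tend to $0$. Hence $0$ lies in the support, which proves Proposition \ref{irr}. \qed

\appendix

\section{A lemma on the lattice}

The following fact is contained in \cite[Proposition 4.4]{HM06}. We include a proof for completeness.

\begin{lemma}\label{lattice}
Under Condition \ref{C1}, a set $\cZ$ with $\cZ_0\subset\cZ\subset\Z_*^2$ that satisfies \eqref{rule} equals $\Z^2_*$.
\end{lemma}

\begin{proof}
Take non-parallel $m,n\in\cZ_0$ with $|m|>|n|$. By symmetry we may assume $m\cdot n\ge0$. Then \eqref{rule} gives $m+ln\in\cZ$ for all integers $l\ge0$, so $\cZ$ is unbounded.

Let $\rho=\max_{j\in\cZ_0}|j|$. If $k\in\cZ$ and $|k|>3\rho$, then $k+j\in\cZ$ for every $j\in\cZ_0$. This is \eqref{rule} when $j$ is not parallel to $k$. Otherwise, choose $j'\in\cZ_0$ not parallel to $j$, and apply \eqref{rule} three times, adding $j'$, $j$ and $-j'$ in turn.

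Each of the four unit vectors of $\Z^2$ is a sum of elements of $\cZ_0$. Hence, outside a large square, the four nearest neighbours of any point of $\cZ$ belong to $\cZ$. The lattice points outside a square form a connected graph, and $\cZ$ is unbounded. So $\Z^2_*\setminus\cZ$ is finite.

Suppose that this set is non-empty, and let $k$ be an element of maximal length. Choose $j\in\cZ_0$ not parallel to $k$, with $j\cdot k\ge0$. Then $|k+j|>\max(|k|,|j|)$, so $k+j\in\cZ$. Applying \eqref{rule} to $k+j$ and $-j$ gives $k\in\cZ$, a contradiction.
\end{proof}

\end{document}
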